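\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{{c\,\cap\,S}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$}

\begin{document}

\title{The canonical hermitian form and the tangling of strata for the
eigenvalue 1:\\ the case of an arbitrary singular locus.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

Let $f$ be a holomorphic germ on $\C^{n+1}$ and $S$ the support of its
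unipotent vanishing cycles. When $S$ is a curve, Barlet proved that the double
poles of $|f|^{2\lambda}$ define a non-degenerate pairing between a group
$H^n_\cS(0)$ and the unipotent cohomology of the Milnor fibre. We treat every
germ and every degree. A reduced form of Barlet's group always gives a
non-degenerate pairing. For his own group we compute both radicals, and we show
that $2\dim S\le n$ is the exact range of dimensions in which his theorem holds.

We also determine the possible orders of the poles at large negative integers.
If $\kappa_e\geq1$ is the size of the largest Jordan block for the eigenvalue 1
on the top cohomology along the strata of dimension $e$, for $0\le e\le\dim S$,
these orders are exactly the integers from $1+\max\kappa_e$ to $1+\sum\kappa_e$.
For a curve, this corrects the bound stated by Barlet.

\bigskip
\noindent{\bf AMS Classification}: 32S25, 32S40, 32S55.

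\noindent{\bf Key Words}: Non-isolated singularity, vanishing cycles, canonical
hermitian form, tangling of strata.

\section*{Introduction.}

\subsection{}
The purpose of this article is to free the results of [B.05] from their
hypothesis on the singular locus. The main theorem of that paper (Th\'eor\`eme 2)
assumes that the eigenvalue 1 occurs in the reduced cohomology of the Milnor
fibres only along a curve $S$. For $n\ge3$ it provides a variation isomorphism
$H^n_\cS(0)\to H^n_c(0)$ and a non-degenerate form
$H^n_\cS(0)\times H^n(0)\to\C$. For $n=2$ one must first divide by
$H^1(S\setminus\{0\},\C)$. The case $S=\{0\}$ goes back to [B.90] and [B.97].

\subsection{The setting.}
Let $f:X\to D$ be a Milnor representative of any non-constant germ
$(\C^{n+1},0)\to(\C,0)$, $n\ge1$, reduced or not. Put $Y=f^{-1}(0)$ and let $F$
be the Milnor fibre. Coefficients are complex. We write $\psi_f$, $\phi_f$ for
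the nearby and vanishing cycles, normalized so that $\psi_f[n]$ and $\phi_f[n]$
are perverse, $T$ for the monodromy and $N$ for the logarithm of its unipotent
part. The support $\Sigma$ of $\phi_{f,1}$ has dimension at most $n-1$. We fix
any closed analytic set $S$ with $\Sigma\cup\{0\}\subset S\subset Y$, and take
$X$ small enough for $S$ too.

As in [B.05], $H^q(0)$ and $H^p_c(0)$ are the unipotent parts of $H^q(F)$ and
$H^p_c(F)$. For $p+q=2n$ they are in hermitian duality by
$\cI(a,b)=(2i\pi)^{-n}\int_Fa\wedge\bar b$.

Let $\cL^\bullet$ be the complex of polynomials $w=\sum w_j(\log f)^j$ whose
coefficients are germs along $Y$ of semi-meromorphic forms. Let $c\cap S$ be the
family of closed subsets of $Y$ whose intersection with $S$ is compact. Barlet's
group $H^p_\cS(0)$ is the cohomology of $\Gamma_\cS(Y,\cL^\bullet)$. We define the
{\bf reduced group} $\tH^p_\cS(0)$ in the same way, after dividing $\cL^\bullet$ by
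the subcomplex of $C^\infty$ forms. On both groups the canonical form is
\begin{equation}\label{H}
\cH([w],[w'])=\frac1{(2i\pi)^{n+1}}\,P_2\Big(\int_X|f|^{2\lambda}\rho\,
\frac{df}f\wedge w_0\wedge\frac{d\bar f}{\bar f}\wedge\bar w'_0\Big).
\end{equation}
Here $P_k$ is the coefficient of $\lambda^{-k}$ at $\lambda=0$, and
$\rho\in C^\infty_c(X)$ equals 1 near $S\cap\mathrm{Supp}\,w$ and is supported
where the forms are defined.

\subsection{The results.}

\subsubsection{Theorem 1.}
{\it For any $f$ and $S$, and for $0\le p<2n$, $q=2n-p$:
\begin{itemize}
\item[1)] There is a natural monodromic isomorphism
$\var:\tH^p_\cS(0)\to H^p_c(0)$. In particular
$\dim\tH^p_\cS(0)=\dim H^q(0)$.
\item[2)] Formula (\ref{H}) defines a non-degenerate form on
$\tH^p_\cS(0)\times H^q(0)$, and $\cH(e,e')=(-1)^p\,\cI(\var e,e')$.
\end{itemize}}

Through the natural map $H^p_\cS(0)\to\tH^p_\cS(0)$, both $\var$ and $\cH$ are
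defined on Barlet's group. The next theorem says exactly what happens there.

\subsubsection{Theorem 2.}
{\it \begin{itemize}
\item[1)] For any $f$, $S$, $p$, $q$ as above there is an exact sequence
$$H^p_c(S)\to H^p_\cS(0)\overset{\var}{\longrightarrow}H^p_c(0)\to H^{p+1}_c(S),$$
and $\cH$ induces a non-degenerate form
$$\frac{H^p_\cS(0)}{\mathrm{Im}\,H^p_c(S)}\times
\frac{H^q(0)}{\mathrm{Im}\,H^q(X\setminus S)}\longrightarrow\C .$$
\item[2)] If $2\dim S\le n$, then $H^n_c(S)$ injects into $H^n_\cS(0)$, the
variation is an isomorphism of the quotient onto $H^n_c(0)$, and $\cH$ puts this
quotient in duality with $H^n(0)$. No quotient is needed if $2\dim S<n$.
\item[3)] For every pair $(n,s)$ with $n/2<s\le n-1$ there is a polynomial $f$
with $\dim\Sigma=s$ such that, for $S=\Sigma$, we have $H^n_\cS(0)=0$ and
$\dim H^n(0)=1$.
\end{itemize}}

The main theorem of [B.05] is the case $\dim S=1$ of 2). Its exceptional case
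$n=2$ is the boundary case $2\dim S=n$.

\medskip
In [B.05] the duality serves to compare the poles of $|f|^{2\lambda}$ with the
local monodromies. Let $\nu+1$ be the order of these poles, near the origin, at
large negative integers. The cohomology sheaf of degree $n-e$ of $\phi_{f,1}$ has
a support of dimension at most $e$. Let $\kappa_e$ be the largest size of a
Jordan block of $T$ on this sheaf at the generic points of the $e$-dimensional
components of its support, and $\kappa_e=0$ if there is no such component.

\subsubsection{Theorem 3.}
{\it For every germ $f$ we have
$$\max_e\kappa_e\ \le\ \nu\ \le\ \sum_e\kappa_e .$$
Conversely, let $s\ge0$ and let $\kappa_0,\dots,\kappa_s,\nu$ be positive integers
satisfying these inequalities. Then they are the invariants of a polynomial
whose critical locus, near the origin, is a linear space of dimension $s$.}

\medskip
For $s=1$ these polynomials satisfy the standard hypotheses of [B.05], where
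$\kappa_1$ and $\kappa_0$ are called $k_0$ and $k_1$. Th\'eor\`eme 4 of [B.05],
in the arXiv version, asserts that the order of the poles is at most
$\max(k_0,k_1)+2$, with equality only if $k_0\le k_1$. Both assertions have to be
modified: every order from $\max(k_0,k_1)+1$ to $k_0+k_1+1$ occurs. A small
counterexample, which can be checked by hand, is given in \ref{example}.

\subsection{Earlier work.}
For a curve $S$, Sabbah's appendix to [B.05] interprets Barlet's group by means of
the costalk of $\phi_{f,1}$. Dimca and Saito [D.S.04, 1.3] showed, for any $f$,
that the sheaf-theoretic variation is bijective on the costalk in degree $n$. Our
proof of Theorem 1, 1) is their argument written with forms. Sabbah [Sab.02]
proved that residues give non-degenerate pairings on the $\mathcal D$-modules of
nearby and vanishing cycles; see [D.L.Y.24] for recent applications. Theorem 1 is
a cohomological counterpart of this, which we prove directly. The radicals and the
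exact range in Theorem 2, and the converse in Theorem 3, are to our knowledge new.

It is known that $\nu+1$ is the nilpotency order of $N$ on the perverse sheaf
$\psi_{f,1}[n]$ ([Sab.02]; [L.Y.26] gives an effective version). These papers do
not determine the values allowed by given local monodromies. The inequalities of
Theorem 3 come from an easy d\'evissage, close to [D.S.04, Th.~0.4]. The work lies
in the converse. It uses the classical device of placing a given germ on a
projective hypersurface and taking the cone (compare [D.S.04, 3.4]), together with
variants of Malgrange's example [Mal.73].

\medskip\noindent The article is organized as follows.
\begin{itemize}
\item[1.] Definitions and reminders.
\item[2.] The variation and the canonical hermitian form.
\item[3.] The radicals on $H^p_\cS(0)\times H^q(0)$.
\item[4.] Nilpotency orders.
\item[5.] A family of cones.
\item[6.] Two operations on germs.
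\item[7.] Proof of Theorem 3, and an example.
\end{itemize}

\section{Definitions and reminders.}

\subsection{}\label{complexes}
Let $\cC^\bullet$ be the $C^\infty$ de Rham complex of $X$, restricted as a sheaf
to $Y$. Put $\theta=df/f$ and
$$\cE^\bullet=\cC^\bullet[1/f],\qquad
\cL^\bullet=\cE^\bullet[L]\ \text{ with }dL=\theta,\qquad
\tL^\bullet=\cL^\bullet/\cC^\bullet .$$
These are complexes of $C^\infty$-modules. Sections are taken of bounded degree in
$L$, which does not affect the cohomology because $Y$ is a cone. Put
$\cN=-\partial/\partial L$, so that $T=\exp(-2i\pi\cN)$. For $w=\sum w_jL^j$ we have
\begin{equation}\label{dw}
(dw)_0=dw_0-\theta\wedge(\cN w)_0 .
\end{equation}
The maps $(a_k,\dots,a_1)\mapsto\sum_j a_{k-j}(-L)^j/j!$ identify the inductive limit
of the complexes $(\cE^\bullet(k),\delta)$ of [B.05] with $\cL^\bullet$. So
$H^p_\cS(0)$ and (\ref{H}) are the objects defined in [B.05, 4.3 and 7.1].

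By [Gr.66], $\cE^\bullet$ represents the restriction to $Y$ of the direct image of
$\C_{X\setminus Y}$, and $\cL^\bullet$ represents $\psi_{f,1}$. Hence $\tL^\bullet$
represents $\phi_{f,1}$. Restriction to the fibre $F_t=f^{-1}(t)$, with $L=\log t$,
gives the usual isomorphisms
$$H^q(Y,\cL^\bullet)\simeq H^q(0),\qquad H^p_c(Y,\cL^\bullet)\simeq H^p_c(0)$$
(see [B.05, \S1] and [D.S.04, 1.2]). They require no hypothesis on $f$.

\subsection{Lemma.}\label{supports}
{\it If $K^\bullet$ is $\cC^\bullet$, $\cL^\bullet$ or $\tL^\bullet$, the restriction
$H^p_\cS(Y,K^\bullet)\to H^p_c(S,K^\bullet|_S)$ is bijective. The natural map
$H^p_c(Y,\tL^\bullet)\to\tH^p_\cS(0)$ is bijective.}

\pf The restrictions $\Gamma_\cS(Y,K^\bullet)\to\Gamma_c(S,K^\bullet|_S)$ and
$\Gamma(Y,K^\bullet)\to\Gamma(S,K^\bullet|_S)$ are surjective and have the same
kernel. The second is a quasi-isomorphism, since by the conic structure both sides
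compute the stalk at $0$. So the kernel is acyclic, which proves the first
assertion. As $\tL^\bullet$ is acyclic outside $S$, the map
$H^p_c(Y,\tL^\bullet)\to H^p_c(S,\tL^\bullet|_S)$ is also bijective, and the second
assertion follows.\fin

\subsection{Poles.}\label{poles}
Near a point $x\in Y$, the poles of $|f|^{2\lambda}$ at the points $-\alpha-j$,
$j\in\mathbb Z$, have order at most the nilpotency order of $N$ on the germ at $x$
of the perverse sheaf $\psi_{f,\exp(-2i\pi\alpha)}[n]$, with equality for $j\gg0$
([Sab.02], [L.Y.26]). Moreover $\phi_{f,1}\simeq N\psi_{f,1}$ ([D.S.04, 1.4]). So
$\nu$ is the nilpotency order of $N$ on $\phi_{f,1}[n]$ near $0$.

Let $\omega$ be a test form of top degree divided by powers of $f$ and $\bar f$. We
shall use two facts.
\begin{itemize}
\item[(P1)] If $\mathrm{Supp}\,\omega$ does not meet $S$, then
$\int|f|^{2\lambda}\omega$ has at most a simple pole at $0$. This is a case of
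the result just recalled.
\item[(P2)] If the denominator involves only $f$, or only $\bar f$, then
$\int|f|^{2\lambda}\omega$ is holomorphic at $0$. This follows from the Bernstein
equation in the other set of variables, the roots of the Bernstein polynomial being
negative [K.76].
\end{itemize}

\section{The variation and the canonical hermitian form.}

In this section and the next, $0\le p<2n$ and $q=2n-p$.

\subsection{Construction of the variation.}
The operator $\cN$ is surjective on $\cL^\bullet$ and its kernel is $\cE^\bullet$.
Hence there is an exact sequence
$$0\to\cE^\bullet/\cC^\bullet\to\tL^\bullet\overset{\cN}{\longrightarrow}\cL^\bullet\to0 .$$
Using Lemma \ref{supports}, we define $\var$ as the induced map
$$\tH^p_\cS(0)\simeq H^p_c(Y,\tL^\bullet)\longrightarrow H^p_c(Y,\cL^\bullet)\simeq H^p_c(0).$$
It commutes with $T$. The complex $\cE^\bullet/\cC^\bullet$ represents
$R\Gamma_Y\C_X[1]$, which is the dualizing complex of $Y$ shifted by $-2n-1$. So
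$H^k_c(Y,\cE^\bullet/\cC^\bullet)=H_{2n+1-k}(Y)$. As $Y$ is contractible, this group
vanishes for $k=p$ and $k=p+1$. Thus $\var$ is bijective, which is Theorem 1, 1).

\subsection{Lemma.}
{\it Formula (\ref{H}) is well defined on $\tH^p_\cS(0)\times H^q(0)$.}

\pf For sections $w$, $w'$ of $\cL^\bullet$ of total degree $2n$, not necessarily
closed, with $w$ supported in $c\cap S$, put
$$Z(w,w')=\int_X|f|^{2\lambda}\rho\,\theta\wedge w_0\wedge\bar\theta\wedge\bar w'_0 .$$
By (P1), $P_2Z(w,w')$ does not depend on $\rho$.

Suppose that $w$ is a section of $\cC^\bullet$. As
$d'|f|^{2\lambda}=\lambda|f|^{2\lambda}\theta$, Stokes' formula gives
$\lambda Z(w,w')=-\int|f|^{2\lambda}d'(\rho\, w\wedge\bar\theta\wedge\bar w'_0)$.
This is holomorphic at $0$ by (P2). So $P_2Z(w,w')=0$.

Now let $u$, $u'$ have total degree $2n-1$, with $u$ supported in $c\cap S$. By
(\ref{dw}) we have $d(\theta\wedge u_0)=-\theta\wedge(du)_0$, and likewise for $u'$.
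Apply Stokes' formula to
$|f|^{2\lambda}\rho\,\theta\wedge u_0\wedge\bar\theta\wedge\bar u'_0$. The derivative
of $|f|^{2\lambda}$ contributes nothing, and (P1) applies to the term in $d\rho$.
Therefore $P_2Z(du,u')=\pm P_2Z(u,du')$.

A class in $\tH^p_\cS(0)$ is given by a $w$ such that $dw$ is $C^\infty$, modulo
coboundaries and $C^\infty$ forms. A class in $H^q(0)$ is given by a closed $w'$,
modulo coboundaries. The two properties above show that $P_2Z(w,w')$ depends only on
the classes.\fin

\subsection{End of the proof of Theorem 1.}\label{stokes}
By Lemma \ref{supports}, we may represent $e$ by a $w$ with compact support in $Y$.
Then $w$ is defined over a small disc $D'\subset D$, with $f$-proper support, and
$\alpha=dw$ is $C^\infty$. The closed form $\cN w$ represents $\var e$. Let $w'$
represent $e'$, and shrink $D'$ so that $w'$ is defined and closed near the support
of $w$. Take $\rho=\sigma\circ f$, where $\sigma\in C^\infty_c(D')$ equals 1 near $0$.

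Apply Stokes' formula to $|f|^{2\lambda}\rho\,w_0\wedge\bar\theta\wedge\bar w'_0$.
The form $\bar\theta\wedge\bar w'_0$ is closed and
$dw_0=\alpha+\theta\wedge(\cN w)_0$. The term in $d\rho$ is entire, and the term in
$\alpha$ is holomorphic at $0$ by (P2). So $\lambda Z(w,w')+Z(\cN w,w')$ is
holomorphic at $0$, and
$$P_2Z(w,w')=-P_1Z(\cN w,w').$$

Taylor's formula gives $u_0=\exp(L\cN)u$ for every section $u$ of $\cL^\bullet$. Also
$\cN$ is self-adjoint for $\cI$, because $T$ preserves $\cI$. Hence
\begin{equation}\label{fibre}
\int_{F_t}(\cN w)_0\wedge\bar w'_0
=(2i\pi)^n\sum_{j\ge0}\frac{(\log|t|^2)^j}{j!}\,\cI(\var e,\cN^je').
\end{equation}
The polar part at $0$ of
$\int\sigma|t|^{2\lambda-2}(\log|t|^2)^j\,dt\wedge d\bar t$ is the $j$-th derivative
of $-2i\pi/\lambda$, so only $j=0$ gives a residue. Moving $\bar\theta$ past
$(\cN w)_0$ gives the sign $(-1)^p$. Thus
$$P_1Z(\cN w,w')=-(-1)^p(2i\pi)^{n+1}\,\cI(\var e,e').$$
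This is the formula of Theorem 1, 2). The form $\cH$ is non-degenerate because $\cI$
is non-degenerate and $\var$ is bijective.\fin

\subsection{Remark.}
Barlet's map $\widetilde{var}$ also expresses $\cH$ in terms of $\cI$ [B.05, 7.1].
Under his hypotheses it is therefore equal to our $\var$ up to a non-zero constant.

\section{The radicals on $H^p_\cS(0)\times H^q(0)$.}

\subsection{}\label{les}
By Lemma \ref{supports}, the sequence
$0\to\cC^\bullet\to\cL^\bullet\to\tL^\bullet\to0$ gives an exact sequence
$$\tH^{p-1}_\cS(0)\to H^p_c(S)\to H^p_\cS(0)\to\tH^p_\cS(0)
\overset{\partial}{\longrightarrow}H^{p+1}_c(S).$$
With Theorem 1, this gives the exact sequence of Theorem 2 and shows that the left
radical of $\cH$ is the image of $H^p_c(S)$.

Let $R^q$ be the image of the restriction $H^q(X\setminus S)\to H^q(F)$. It consists
of invariant classes, so $R^q\subset H^q(0)$.

\subsection{Proposition.}
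{\it For $e\in\tH^p_\cS(0)$, we have $\partial e=0$ if and only if $\cH(e,R^q)=0$.}

\pf Keep the notation of \ref{stokes}. Then $\partial e$ is the class of $\alpha|_S$.
As $X$ is a contractible manifold of real dimension $2n+2$, we have
$H^{p+1}_c(X)=0$. So the connecting map $H^{p+1}_c(S)\to H^{p+2}_c(X\setminus S)$ is
injective. It sends $\partial e$ to the class of
$$d\rho\wedge\alpha=-d(d\rho\wedge w_0)-d\rho\wedge\theta\wedge(\cN w)_0 ,$$
and $d\rho\wedge w_0$ has compact support in $X\setminus Y$. By Poincar\'e duality on
$X\setminus S$, we have $\partial e=0$ if and only if
$$\int d\rho\wedge\theta\wedge(\cN w)_0\wedge\bar\beta=0$$
for every closed $q$-form $\beta$ on $X\setminus S$. The class $[\beta|_F]$ is killed by
$\cN$. So, as in (\ref{fibre}), the integral of $(\cN w)_0\wedge\bar\beta$ over $F_t$
is the constant $(2i\pi)^n\cI(\var e,[\beta|_F])$. Since
$\int d\sigma\wedge dt/t=-2i\pi$, the proposition follows from Theorem 1.\fin

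\subsection{Proof of Theorem 2, 1) and 2).}
The image of $H^p_\cS(0)$ in $\tH^p_\cS(0)$ is the orthogonal of $R^q$ for a
non-degenerate form. So the right radical of $\cH$ on $H^p_\cS(0)\times H^q(0)$ is
$R^q$, which proves 1).

As $F$ is Stein, $\tH^{n-1}_\cS(0)\simeq H^{n-1}_c(0)=0$. Also $H^k_c(S)=0$ for
$k>2\dim S$. Now 2) follows from \ref{les} with $p=n$ and Theorem 1.\fin

\subsection{Proof of Theorem 2, 3).}
Put $k=2s-n\ge1$ and $m=n+1-s\ge2$. Consider the polynomial in $k+2m-1=n+1$ variables
$$f=y_1(x_1\cdots x_k)^3+y_2z_2^3+\dots+y_mz_m^3 .$$
Let $A=\{x_1\cdots x_k=z_2=\dots=z_m=0\}\subset\C^{k+m-1}$. The critical locus of $f$
is $A\times\C^m$, of pure dimension $s$. At its generic points $f$ is a sum of $m$
cubes in suitable coordinates. This singularity has the eigenvalue 1 because
$m\ge2$. So $S=\Sigma=A\times\C^m$.

Since $f$ is quasi-homogeneous with positive weights, the inclusion
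$F\subset X\setminus S$ may be replaced by $\{f=1\}\subset\C^{n+1}\setminus S$. Both
spaces are bundles of affine spaces over $U=\C^{k+m-1}\setminus A$. So the inclusion
is a homotopy equivalence, and $R^n=H^n(0)=H^n(F)$. The Thom isomorphism in the
variables $z$ gives
$$H^n(U)\simeq H^{n+1}_A(\C^{k+m-1})\simeq H^{k+1}_{\{x_1\cdots x_k=0\}}(\C^k)
\simeq H^k((\C^*)^k)\simeq\C .$$
Finally, $H^n_c(S)\simeq H^{n+1}_c(X\setminus S)$ is dual to
$H^{n+1}(X\setminus S)=H^{n+1}(F)=0$. By 1), the space $H^n_\cS(0)$ is then in duality
with $H^n(0)/R^n=0$.\fin

\section{Nilpotency orders.}

Let $P$ be a germ of perverse sheaf with a quasi-unipotent automorphism. Let $\nu(P)$
be the least $k$ such that $N^kP=0$. Let $\kappa_e(P)$ be the least $k$ such that the
sheaf $N^k\underline H^{-e}(P)$ has a support of dimension $<e$ (empty if $e=0$). The
invariants of Theorem 3 are those of $\phi_{f,1}[n]$. We write $\nu^*(f)$ and
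$\kappa^*_e(f)$ for those of $\phi_f[n]$, all eigenvalues being taken together.

\subsection{Lemma.}\label{ineq}
{\it We have $\max_e\kappa_e(P)\le\nu(P)\le\sum_e\kappa_e(P)$.}

\pf The first inequality is clear. Suppose that the perverse image $P'=N^kP$ has a
support of dimension $\le e$. Outside a set of dimension $<e$, it is a local system on
an $e$-dimensional manifold, placed in degree $-e$. The kernel of $P\to P'$ is
perverse, so $\underline H^{-e}(P)\to\underline H^{-e}(P')$ is onto outside a set of
dimension $<e$. Hence $N^{\kappa_e(P)}P'$ has a support of dimension $<e$. We conclude by
descending induction on $e$.\fin

\subsection{The Thom--Sebastiani theorem.}\label{TS}
Let $g_1,g_2$ be functions of separate variables and $K_1,K_2$ constructible
complexes. On $\{g_1=g_2=0\}$ there is a monodromic isomorphism [Mas.01]
$$\phi_{g_1+g_2}(K_1\boxtimes K_2)\simeq\phi_{g_1}K_1\boxtimes\phi_{g_2}K_2[-1].$$
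So adding a power $z^k$, $k\ge2$, of a new variable does not change $\nu^*$ or the
$\kappa^*_e$. Let $M\ge3$ be a multiple of the orders of all the eigenvalues of
$\phi_f$. The monodromy of $z_1^M+z_2^M$ is semi-simple and has all $M$-th roots of
unity as eigenvalues. Hence the invariants $\nu,\kappa_e$ of $f+z_1^M+z_2^M$ are
$\nu^*(f),\kappa_e^*(f)$. {\it It is therefore enough to prove the converse in Theorem
3 for $\nu^*$ and the $\kappa_e^*$.}

\subsection{Weights.}\label{weights}
We use two facts from [Sai.88, \S5] and [Sai.90, \S2].
\begin{itemize}
\item[(W1)] The non-unipotent part of $\phi_f[n]$ underlies a mixed Hodge module. Its
weight filtration is the monodromy filtration of $N$ centred at $n$.
\item[(W2)] Let $v$ be a coordinate, $j$ the inclusion of $\{v\ne0\}$, and $M$ the
restriction to $\{v\neq0\}$ of a pure Hodge module of weight $k$. The weight filtration
of $\psi_{v,1}M[-1]$ is the monodromy filtration centred at $k-1$, and the kernel of $N$
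on this module is the kernel of $j_!M\to j_{!*}M$. So if $N$ has nilpotency order
$r\ge1$ on $\psi_{v,1}M$, the weight $k-r$ occurs in $j_!M$.
\end{itemize}

\subsection{Auxiliary polynomials.}\label{gab}
For $a\ge1$, $b\ge2$ and $c=ab+1$, consider the homogeneous polynomial
$$g(x,v)=v\,(x_1\cdots x_a)^b+x_1^c+\dots+x_a^c .$$
If $\partial_xg=0$, then $c\,x_i^c=-bv(x_1\cdots x_a)^b$ for all $i$, and so
$c\,g=v(x_1\cdots x_a)^b$. Hence
\begin{equation}\label{critg}
g=0\ \text{ and }\ \partial_xg=0\quad\Longrightarrow\quad x=0 .
\end{equation}
In particular $g_{a,b}=g(\cdot,1)$ has an isolated singularity. Its Jordan blocks have
size at most $a$, by the monodromy theorem. It is convenient and Newton
non-degenerate, and $(b,\dots,b)$ is an interior vertex of its Newton polyhedron. So
each $\zeta\ne1$ with $\zeta^b=1$ has a block of size $a$, by [M.T.14, Th.~1.1]; for
$a=1$ this is immediate.

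\section{A family of cones.}

Call a polynomial $h$ {\it $s$-admissible} if $h(0)=0$, $h\ne0$, and the germ of
$\Crit h$ at $0$ is a linear space of dimension between $0$ and $s$. The next
proposition places the vanishing cycles of such polynomials in a single sheaf on an
open set of $\C^{s+1}$.

\subsection{Proposition.}\label{cones}
{\it Let $(h_i)$ be a finite family of $s$-admissible polynomials. There exist integers
$m,d\ge2$, a prime $\ell$ not dividing $d$, a neighbourhood $W$ of $0$ in
$\C^s\times\C$ with coordinates $(u,v)$, a polynomial $G(\xi,u,v)$ homogeneous of degree
$d$ in $\xi=(\xi_0,\dots,\xi_m)$, and a constructible sheaf
$\cP=\bigoplus_{\mu^d=1}\cP_\mu$ on $W$, with the following properties.
\begin{itemize}
\item[a)] $\partial_vG=-\xi_0^d$. If $\xi_0=0$ and $\partial_\xi G=0$, then $\xi=0$.
\item[b)] Let $g$ be a non-constant polynomial on $Z=W\times\C^a$, $a\ge0$. Let
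$\pi:\C^{m+1}\times Z\to Z$ be the projection, and write $\cP$ also for its pull-back to
$Z$. Then
$$(R\pi_*\phi_{G+g})|_{g=0}\simeq\phi_g\cP\,[-m-1],$$
and the monodromy of $G+g$ acts on $\phi_g\cP_\mu$ as $\mu$ times that of $g$.
\item[c)] $\phi_v\cP[s]$ is perverse, and the orders of its eigenvalues are divisible by
$\ell$. Its invariants $\nu$ and $\kappa_e$ are $\max_i\nu^*(h_i)$ and
$\max_i\kappa_e^*(h_i)$.
\end{itemize}}

The proof occupies the rest of this section.

\subsection{Construction of $G$.}
After adding squares, we may assume that all the $h_i$ have $m-1+s$ variables, with
$m\ge2$. For each $i$, choose linear coordinates $(y',u)\in\C^{m-1}\times\C^s$ such that
$\Crit h_i\subset\{y'=0\}$ near $0$ and $\{u=0\}$ is a general subspace. By Bertini's
theorem, $h_i(\cdot,0)$ has an isolated singularity. Choose a prime $\ell$ such that
$\ell-1$ exceeds the Milnor numbers of the $h_i(\cdot,0)$, and such that $\ell$ divides the
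order of no eigenvalue of the $\phi_{h_i}$.

Let $J_i$ be the Jacobian ideal of the germ $h_i$ and $\mathfrak m$ the maximal ideal. For
large $k$ we have $(y')^k\subset\mathfrak mJ_i^2$, by the Nullstellensatz. Adding an element
of $(y')^k$ to $h_i$ then changes neither $J_i$ (Nakayama's lemma) nor the right
equivalence class of $h_i$ (Tougeron's theorem [T.68]). For large $k$ it does not change
the Milnor number of $h_i(\cdot,0)$ either. Fix such a $k$ and distinct points
$y'_i\in\C^{m-1}$. Choose a polynomial $H_0(y',u)$ congruent to $h_i(y'-y'_i,u)$ modulo
$(y'-y'_i)^k$ for every $i$.

Let $d>\max(\ell,\deg H_0)$ be large and prime to $\ell$. Let $R(y')$ be general among the
polynomials of degree $d$ vanishing to order $k$ at the $y'_i$, and let $\gamma\in\C$ be
general. With $y=(y',z)\in\C^m$, put
$$H(y,u)=H_0(y',u)+R(y')+z^\ell+\gamma z^d,\qquad
G=\xi_0^d\,\Big(H\big(\tfrac{\xi_1}{\xi_0},\dots,\tfrac{\xi_m}{\xi_0},u\big)-v\Big).$$
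For $w=(u,v)$, let $V_w\subset\PP^m$ be the hypersurface $G(\cdot,w)=0$. The linear system
spanned by the $R$ and $z^d$ has no base points in $\PP^m$ other than the $y_i=(y'_i,0)$.
By Bertini's theorem, $V_0$ is smooth outside the $y_i$, and the section of $V_w$ by
$\xi_0=0$, which does not depend on $w$, is smooth. This gives a). In particular $dG\ne0$
wherever $\xi\neq0$.

For $W$ small and $w\in W$, the singular points of $V_w$ are isolated and close to the
$y_i$. Each is the sum of $z^\ell$ and of a singularity with Milnor number $<\ell-1$. The
latter has no eigenvalue of order divisible by $\ell$, because its characteristic
polynomial is a product of cyclotomic polynomials of degree $<\ell-1$. Hence {\it all the
eigenvalues of the singular points of $V_w$ have order divisible by $\ell$.}

\subsection{Construction of $\cP$.}
Let $\varpi:\{G=1\}\to W$ be the projection. Compactify it by the manifold
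$\{G=\xi_\infty^d\}\subset\PP^{m+1}\times W$, with fibres $\widehat V_w$. The divisor
$\xi_\infty=0$ is smooth, with fibres $V_w$. The Gysin sequence and proper base change give
an exact sequence
$$H^{k-2}(V_w)\to H^k(\widehat V_w)\to(R^k\varpi_*\C)_w\to H^{k-1}(V_w)\to
H^{k+1}(\widehat V_w).$$
The singularities of $\widehat V_w$ are those of $V_w$ with a $d$-th power added. As
$\ell\nmid d$, no singular point of $V_w$ or $\widehat V_w$ has the eigenvalue 1. So both
hypersurfaces are rational homology manifolds. By the Lefschetz theorem and Poincar\'e
duality, their cohomology outside the middle degree is spanned by powers of the hyperplane
class. For $k\ne0,m$, the first arrow is therefore surjective and the last is injective.

Thus $R^0\varpi_*\C=\C$ and $R^k\varpi_*\C=0$ for $k\ne0,m$. We put $\cP=R^m\varpi_*\C$ and
decompose it under the action of the $d$-th roots of unity on $\xi$.

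\subsection{Proof of b).}
Put $f=G+g$ and let $t$ be the coordinate on its target. Compactify the map $(\pi,f)$ by
$$\{G=(t-g)\,\xi_\infty^d\}\subset\PP^{m+1}\times Z\times\C .$$
Along $\xi_\infty=0$, the differential of this equation is $dG\ne0$. So $(t,\xi_\infty)$ is
part of a coordinate system there, and the direct image of the constant sheaf has no
vanishing cycles for $t$ at infinity. By proper base change,
$R\pi_*\phi_f\simeq\phi_tR(\pi,f)_*\C$.

In the coordinate $\tau=t-g$, the complex $R(\pi,f)_*\C$ becomes $R(\pi,G)_*\C$. Its stalks
on $\tau=0$ are $\C$, because the homotheties in $\xi$ contract $\{|G|<\varepsilon\}$ onto
$\{\xi=0\}$. On $\tau\ne0$, the homotheties identify it locally with the pull-back of
$R\varpi_*\C$. So its only cohomology sheaves are $\C$ in degree $0$ and
$\bigoplus_\mu\cP_\mu\boxtimes E_\mu$ in degree $m$. Here $E_\mu$ is the extension by zero of
the local system of rank one on $\C^*$ with monodromy $\mu$. The constant sheaf has no
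vanishing cycles for $t$, and $\phi_\tau E_\mu$ is a line with monodromy $\mu$. Now b)
follows from \ref{TS} applied to $t=g+\tau$.

\subsection{Proof of c).}
Apply b) with $a=0$ and $g=v$. Over $v=0$, the critical points of $G+v$ are given by
$\xi_0^d=1$, $H=0$ and $dH=0$. They form $d$ copies of each $\Crit h_i$, and $\pi$ embeds
each copy. Near them, $\omega=1-\xi_0^d$, $v-H$, $y$ and $u$ are coordinates, and
$$G+v=H(y,u)+\omega\,(v-H).$$
The germ of $H$ at $(y_i,0)$ is right equivalent to $h_i+z^\ell$. So $\phi_v\cP[s]$ is the
direct sum of $d$ copies of each of the perverse sheaves $\phi_{h_i+z^\ell}[m+s-1]$. The
monodromies correspond up to the factors $\mu$, which do not affect $N$. By the choice of
$\ell$ and $d$, this proves c).\fin

\section{Two operations on germs.}

The first operation superposes several germs.

\subsection{Proposition.}\label{sum}
{\it In the situation of \ref{cones}, the critical locus of $f=G+v^2$ near $0$ is a linear
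space of dimension $s$, and $\nu^*(f)=\max_i\nu^*(h_i)$. Moreover
$\kappa^*_e(f)=\max_i\kappa_e^*(h_i)$ whenever this maximum is positive.}

\pf At a critical point near $0$ we have $f=0$, and $G=0$ by Euler's identity. So $v=0$. By
a), the critical points with $v=0$ are those with $\xi=0$. Then b) gives
$\phi_f\simeq\phi_{v^2}\cP[-m-1]$.

By c), $\phi_v\cP$ does not have the eigenvalue 1, so
$\psi_v\cP=\cP|_{v=0}\oplus\phi_v\cP$. As $\psi_{v^2}=\psi_v\oplus\psi_v$, we get
$$\phi_{v^2}\cP\simeq\cP|_{v=0}\oplus\phi_v\cP\oplus\phi_v\cP .$$
The square of the monodromy is the identity on the first summand, and is the monodromy of
$v$ on the other two. We conclude by c).\fin

\medskip
The second operation adds a new stratum, tangled as much as possible with the old ones.

\subsection{Proposition.}\label{step}
{\it Let $h$ be $s$-admissible and let $a\ge1$. There is a polynomial $f$ whose critical
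locus near $0$ is a linear space of dimension $s+1$, such that
$$\kappa^*_{s+1}(f)\le a,\qquad\kappa_e^*(f)\le\max(1,\kappa^*_e(h))\quad(e\le s),
\qquad\nu^*(f)\ge\nu^*(h)+a .$$}

\pf Apply \ref{cones} to $h$ alone. Let $\eta$ be an eigenvalue such that $N$ has nilpotency
order $\nu^*(h)$ on $\phi_{v,\eta}\cP$. Its order $b$ is divisible by $\ell$. Take $c=ab+1$
and $g(x,v)$ as in \ref{gab}, and put
$$f=G(\xi,u,v)+g(x,v),\qquad n=m+s+a+1 .$$
At a critical point near $0$ we have $f=G=0$, so $g=0$. A critical point with $g=0$ has
$x=0$ by (\ref{critg}), and then $\xi=0$ by a). So $\Crit f=W$ near $0$, and b) gives
$$\phi_f[n]\simeq\phi_g\cP\,[s+a].$$
In what follows, $j$ denotes the inclusion of $\{v\ne0\}$.

\medskip\noindent{\it Step 1: the open set $v\ne0$.} Here $g=v^cg_{a,b}(x/v)$. Hence
\begin{equation}\label{open}
j^*\phi_f[n]\simeq\cP\otimes\cV\,[s+1],
\end{equation}
where $\cV$ is a local system whose fibre is the vanishing cohomology of $g_{a,b}$. If
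$T_0$ is the monodromy of $g_{a,b}$, then the monodromy of $g$ acts on $\cV$ by $T_0$, and the
monodromy of $\cV$ around $v=0$ is $T_0^{\pm c}$. The sign will not matter. It follows that
$N^a=0$ on $j^*\phi_f$, so $\kappa^*_{s+1}(f)\le a$. It follows also that $j^*\cP[s+1]$ is
perverse. Since $\cP$ is a sheaf, the points with $v\neq0$ do not contribute to
$\kappa^*_e(f)$ for $e\le s$.

\medskip\noindent{\it Step 2: the stalks on $v=0$.} Let $w=(u_0,0)\in W$. Take a small ball
$B$ around $u_0$ and a much smaller disc $\Delta$, and put
$K=Rv_*(\cP|_{B\times\Delta})$. By the Milnor--L\^e fibration theorem, the germ of $K$ at $0$
does not depend on $B$, and $K$ has locally constant cohomology on $\Delta\setminus\{0\}$.
Moreover $K_0=\cP_w$ and $\phi_vK=(\phi_v\cP)_w$. As $g$ does not depend on $u$, computing
the stalk with product neighbourhoods gives
$$(\phi_g\cP)_w\simeq(\phi_g\,v^*K)_0 ,$$
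where the right-hand side is taken on $\C^a\times\Delta$.

The cone of $K_0\otimes\C_\Delta\to K$ is of the form $j_!\Lambda$. The cohomology sheaves of
$\Lambda$ are the local systems $\Lambda^k$ with fibres $H^k(\phi_v\cP)_w$, and
$\Lambda\simeq\bigoplus\Lambda^k[-k]$ because a punctured disc has the homotopy type of a
circle. The $\Lambda^k$ do not have the eigenvalue 1, so
$\mathrm{Hom}(j_!\Lambda,\C_\Delta[1])=0$. Therefore
$$K\simeq(\cP_w\otimes\C_\Delta)\oplus\bigoplus_kj_!\Lambda^k[-k].$$
During one turn of the circle action on $(x,v)$, the value of $g$ turns $c$ times and $v$
turns once. So the $c$-th power of the monodromy of $g$ is the identity on the contribution
of the first summand. On the contribution of $\Lambda^k$ it is induced by the monodromy of
$\Lambda^k$. This last contribution lies in degrees $\le k+a$, since the Milnor fibre of $g$
is Stein of dimension $a$.

Let $e\le s$. By c), for $w$ outside a set of dimension $<e$, we have $\Lambda^k=0$ for
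$k>s-e$, and the Jordan blocks of $\Lambda^{s-e}$ have size at most $\kappa^*_e(h)$. For such
$w$, only the first summand and $\Lambda^{s-e}$ can contribute to
$\underline H^{-e}(\phi_f[n])_w=H^{s+a-e}(\phi_g\cP)_w$. This proves
$\kappa_e^*(f)\le\max(1,\kappa_e^*(h))$.

\medskip\noindent{\it Step 3: an injectivity statement.} Let $\zeta^c\ne1$, and put
$Q_\zeta=\phi_{g,\zeta}\cP[s+a]$. We claim that $j_!j^*Q_\zeta\to Q_\zeta$ is injective as a
morphism of perverse sheaves. Its kernel is $A={}^p\underline H^{-1}(Q_\zeta|_{v=0})$.

On $W\times\C^a$ consider the perverse sheaf $M=j_!j^*\cP[s+a+1]$. The function
$g|_{v=0}=\sum x_i^c$ does not have the eigenvalue $\zeta$, and $\cP|_{v=0}$ depends only on
$u$. Hence $Q_\zeta=\psi_{g,\zeta}M[-1]$. Twist $M|_{g\ne0}$ by the pull-back under $g$ of the
local system of rank one with monodromy $\zeta^{-1}$, and let $M'$ be the derived direct
image of the result on $W\times\C^a$. It is perverse, and by the Wang triangle
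$M'|_{g=0}$ is the cone of $N:Q_\zeta\to Q_\zeta$.

The complex $M'$ vanishes on $\{v=0,\ g\ne0\}$. So $M'|_{v=0}$ is the cone of $N$ acting on
$Q_\zeta|_{v=0}$. The restriction of a perverse sheaf to a hypersurface lies in perverse
degrees $-1$ and $0$. Applying this to $Q_\zeta$ and to $M'$, we obtain
$$\mathrm{Ker}(N:A\to A)={}^p\underline H^{-2}(M'|_{v=0})=0 .$$
As $N$ is nilpotent, $A=0$.

\medskip\noindent{\it Step 4: the lowest weight.} Let $Q$ be the part of $\phi_f[n]$ whose
eigenvalues are not $cd$-th roots of unity. It is defined over $\mathbb Q$, and (W1) applies
to it. It is the sum of the $Q_\zeta$ with $\zeta^{cd}\ne1$. By Step 3, $j_!j^*Q$ is a mixed
Hodge submodule of $Q$. Since $N^a=0$ on $j^*Q$, the submodule $M_0=N^{a-1}j^*Q$ is the step
of index $n-a+1$ of the weight filtration, and is pure of that weight. As $j_!$ is exact,
$j_!M_0\subset Q$.

Let $\zeta$ be $\eta$ or $\eta^{-1}$. Then $\zeta^c=\zeta$, and $\zeta^{cd}\ne1$ because
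$\ell\mid b$ and $\ell\nmid d$. By (\ref{open}), $\cP\otimes N^{a-1}\cV_\zeta[s+1]$ is a direct
summand of the perverse sheaf $M_0$. By \ref{gab}, the local system $N^{a-1}\cV_\zeta$ is
non-zero. It is killed by $N$, so its monodromy around $v=0$ is the scalar
$\zeta^{\pm c}=\zeta^{\pm1}$. Choose $\zeta$ so that this scalar is $\eta^{-1}$. Then
$\psi_{v,1}M_0$ has a direct summand isomorphic, up to shift, to
$\psi_{v,\eta}\cP=\phi_{v,\eta}\cP$. So the nilpotency order $r$ of $N$ on $\psi_{v,1}M_0$ is at
least $\nu^*(h)$.

By (W2), the weight $n-a+1-r$ occurs in $j_!M_0$, hence in $Q$. By (W1), all the weights of
$Q$ are at least $n+1-\nu(Q)$. So $\nu^*(f)\ge\nu(Q)\ge a+r\ge a+\nu^*(h)$.\fin

\section{Proof of Theorem 3, and an example.}

\subsection{Proof of Theorem 3.}
The inequalities follow from \ref{poles} and Lemma \ref{ineq}. By \ref{TS}, it remains to
realize the given integers as $\kappa^*_e$ and $\nu^*$.

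Suppose first that $\nu=\kappa_0+\dots+\kappa_s$. For $s=0$ take $g_{\kappa_0,2}$. If $h$
realizes $\kappa_0,\dots,\kappa_{s-1}$ and their sum, apply Proposition \ref{step} with
$a=\kappa_s$. We get $f$ with $\kappa_e^*(f)\le\kappa_e$ for all $e$ and
$\nu^*(f)\ge\sum\kappa_e$. By Lemma \ref{ineq}, all these inequalities are equalities.

In general, write $\nu=\kappa'_0+\dots+\kappa'_t$ with $t\le s$ and
$1\le\kappa'_e\le\kappa_e$. Let $h$ realize $\kappa'_0,\dots,\kappa'_t$ and $\nu$, by the first
case. For $0\le e\le s$, let $h_e$ be $g_{\kappa_e,2}$, regarded as a function on
$\C^{\kappa_e}\times\C^e$. Then $\kappa_e^*(h_e)=\nu^*(h_e)=\kappa_e\le\nu$, and the other
$\kappa^*_{e'}(h_e)$ are zero. The polynomials $h,h_0,\dots,h_s$ are $s$-admissible.
Proposition \ref{sum}, applied to this family, gives the required polynomial.\fin

\subsection{Example.}\label{example}
The following example is independent of Sections 5 and 6. On $\C^4$, let
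$$f=h+z^2,\qquad h=x_1^2x_2^2v^2+x_1^5+x_2^5 .$$
The critical locus is the $v$-axis, so the standard hypotheses of [B.05] hold with $n=3$.
The transversal singularity is $g_{2,2}+z^2$, so $k_0=\kappa_1=2$. The polynomial $f$ is
quasi-homogeneous with weights $\frac15,\frac15,\frac1{10},\frac12$, so $k_1=\kappa_0\le1$.

Rescaling $x$ makes $h$ degenerate to $(x_1x_2v)^2$. By semi-continuity of the log canonical
threshold, $|h|^{2\lambda}$ is integrable near $0$ for $\lambda>-\frac12$. In a fixed small
polydisc, the set where each of the three monomials of $h$ has modulus $<t/3$ has volume at
least $C\,t(\log t)^2$ for small $t>0$, with $C>0$. So $|h|^{2\lambda}$ has a pole of order at
least 3 at $-\frac12$. By \ref{poles}, $N^2\ne0$ on $\phi_{h,-1}$, hence on $\phi_{f,1}$ by
\ref{TS}.

Lemma \ref{ineq} now forces $k_1=1$ and $\nu=3$. Thus $|f|^{2\lambda}$ has poles of order
$4=\max(k_0,k_1)+2$ at large negative integers, although $k_0>k_1$.

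\section{Bibliography.}

\begin{description}
\item[{[B.90]}] Barlet, D. \textit{La forme hermitienne canonique pour une singularit\'e
presque isol\'ee}, in Complex Analysis (K. Diederich ed.), Vieweg (1990), p.~20--28.
\item[{[B.97]}] Barlet, D. \textit{La variation pour une hypersurface \`a singularit\'e
isol\'ee relativement \`a la valeur propre 1}, Revue de l'Inst. E. Cartan 15 (1997),
p.~1--29.
\item[{[B.05]}] Barlet, D. \textit{Interaction de strates cons\'ecutives pour les cycles
\'evanescents III: le cas de la valeur propre 1}, with an appendix by C. Sabbah,
arXiv:math/0509203.
\item[{[D.L.Y.24]}] Davis, D., L\H{o}rincz, A. C. and Yang, R. \textit{Archimedean zeta
functions, singularities, and Hodge theory}, arXiv:2412.07849.
\item[{[D.S.04]}] Dimca, A. and Saito, M. \textit{Some consequences of perversity of
vanishing cycles}, Ann. Inst. Fourier 54 (2004); arXiv:math/0308078.
\item[{[Gr.66]}] Grothendieck, A. \textit{On the de Rham cohomology of algebraic
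varieties}, Publ. Math. IHES 29 (1966).
\item[{[K.76]}] Kashiwara, M. \textit{B-functions and holonomic systems}, Invent. Math. 38
(1976), p.~33--53.
\item[{[L.Y.26]}] L\H{o}rincz, A. C. and Yang, R. \textit{Filtrations on $\mathcal D$-modules
and multiplicities of roots of Bernstein--Sato polynomials}, arXiv:2609.05215.
\item[{[Mal.73]}] Malgrange, B. \textit{Letter to the editors}, Invent. Math. 20 (1973),
p.~171--172.
\item[{[Mas.01]}] Massey, D. B. \textit{The Sebastiani--Thom isomorphism in the derived
category}, Compositio Math. 125 (2001), p.~353--362.
\item[{[M.T.14]}] Matsui, Y. and Takeuchi, K. \textit{Motivic Milnor fibers and Jordan normal
forms of Milnor monodromies}, Publ. RIMS 50 (2014); arXiv:1202.5076.
\item[{[Sab.02]}] Sabbah, C. \textit{Vanishing cycles and Hermitian duality}, Proc. Steklov
Inst. Math. 238 (2002); arXiv:math/9910156.
\item[{[Sai.88]}] Saito, M. \textit{Modules de Hodge polarisables}, Publ. RIMS 24 (1988),
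p.~849--995.
\item[{[Sai.90]}] Saito, M. \textit{Mixed Hodge modules}, Publ. RIMS 26 (1990), p.~221--333.
\item[{[T.68]}] Tougeron, J.-C. \textit{Id\'eaux de fonctions diff\'erentiables I}, Ann.
Inst. Fourier 18 (1968), p.~177--240.
\end{description}

\end{document}
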